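\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\ee{\mathsf{e}}
\def\TT{\mathsf{T}}
\def\Poi{\mathrm{Poi}}

\title[Degree tails of horizontal visibility graphs]{Degree Tails of Horizontal Visibility Graphs\\ for Gaussian Noise and Chaotic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

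\begin{abstract}
Lacasa and Toral conjectured that the degree distribution of the horizontal visibility graph decays exponentially, at a rate above $\ln(3/2)$ for correlated noise and below $\ln(3/2)$ for chaos. We determine the tail rate for every purely nondeterministic stationary Gaussian sequence, with short or long memory. It is always at least $\ln(3/2)$, and strictly larger exactly when some autocorrelation is positive. We also compute the rate for the logistic map and for all Chebyshev maps. Every Chebyshev map is a counterexample to the conjecture for chaos.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_n)_{n\in\mathbb Z}$ be a stationary ergodic real sequence whose values are almost surely distinct. Its \emph{horizontal visibility graph} (HVG) is built as follows:
\begin{itemize}
\item The vertices are the times $n\in\mathbb Z$.
\item Two times $i<j$ are adjacent if $X_n<\min(X_i,X_j)$ for all $i<n<j$.
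\end{itemize}
The construction is due to Luque, Lacasa, Ballesteros and Luque \cite{LLBL09}. It has become a standard tool of nonlinear time series analysis, and its applications are surveyed in \cite{ZDMDK19}.

A basic statistic is the degree $D$ of the vertex $0$. By the ergodic theorem, its law is the limiting degree distribution of a long sample. For independent data this law is explicit.

\begin{theorem*}[\cite{LLBL09}]
If the $X_n$ are i.i.d.\ with a density, then $\P(D=k)=\frac13(\frac23)^{k-2}$ for all $k\ge2$.
\end{theorem*}

For a general sequence we set
\[
\lambda(X):=-\lim_{k\to\infty}\frac1k\ln\P(D\ge k)
\]
whenever the limit exists. Thus white noise has $\lambda=\ln(3/2)$. On the basis of simulations, Lacasa and Toral \cite{LT10} conjectured that the decay remains exponential for dependent data, with $\lambda>\ln(3/2)$ for correlated noise and $\lambda<\ln(3/2)$ for chaotic dynamics. They proposed this rule as a way of telling chaos from noise. Their model noises were the Ornstein--Uhlenbeck process and Gaussian sequences with power-law correlations, and their chaotic examples included the logistic map. To our knowledge, the exponent has not been determined, or even shown to exist, in any of these cases.

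\begin{question}[Degree Exponent]
Does $\lambda(X)$ exist for correlated Gaussian noise and for the logistic map? What is its value? Does $\ln(3/2)$ separate noise from chaos?
\end{question}

We answer all three parts. We call $X$ a \emph{regular Gaussian sequence} if it is stationary, centered Gaussian with variance $1$, and purely nondeterministic. The last condition means that $X$ has a spectral density $f$ with $\int_{-\pi}^{\pi}\ln f>-\infty$. It implies that $r_n:=\E[X_0X_n]$ tends to $0$, but imposes no rate of decay.

The Cameron--Martin space $\mathbb H$ of $X$ consists of the sequences $h_n=\E[GX_n]$, where $G$ lies in the closed linear span of the $X_n$. Its norm is given by $\|h\|^2=\E[G^2]$. Write $x_+=\max(x,0)$, and for a real sequence $h$ put
\[
M^{\pm}(h):=\sup_{n\ge1}(h_{\pm n})_+,\qquad
\Psi(h):=\big((h_0)_+^2-M^+(h)^2\big)_++\big((h_0)_+^2-M^-(h)^2\big)_+ .
\]

\begin{theorem}\label{thm:gauss}
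For every regular Gaussian sequence the exponent $\lambda(X)$ exists, and
\begin{equation}\label{eq:main}
\lambda(X)=\ln\Big(1+\frac1\beta\Big),\qquad\text{where}\quad
\beta:=\sup\{\Psi(h):h\in\mathbb H,\ \|h\|\le1\}\in(0,2].
\end{equation}
\end{theorem}

This formula decides the conjecture for Gaussian noise.

\begin{corollary}\label{cor:gauss}
Let $X$ be a regular Gaussian sequence and let $r_*:=\sup_{n\ge1}(r_n)_+$.
\begin{enumerate}[\rm(i)]
\item We have
\[
\ln\frac32\le\lambda(X)\le\ln\Big(1+\frac1{2(1-r_*^2)}\Big).
\]
The first inequality is strict if and only if $r_n>0$ for some $n\ge1$.
\item If $r_n=\rho^{|n|}$ with $|\rho|<1$, so that $r_*=\max(\rho,\rho^2)$, then
\[
\lambda(X)=\ln\frac{3+\sqrt{1+8/(1-r_*^2)}}{4}.
\]
\end{enumerate}
\end{corollary}

Part (ii) with $\rho=e^{-1/\tau}$ covers the Ornstein--Uhlenbeck process with correlation time $\tau$, sampled at integer times.

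Our second theorem concerns the logistic map $x\mapsto4x(1-x)$ on $[0,1]$ and the Chebyshev maps $x\mapsto\cos(d\arccos x)$ on $[-1,1]$. In each case $X$ denotes the two-sided stationary orbit whose marginal is the invariant arcsine law.

\begin{theorem}\label{thm:chaos}
For the logistic map, $\lambda(X)=\ln z_*=0.2676\ldots$, where $z_*$ is the solution of
\[
2z+\log_2z=3 .
\]
For the Chebyshev map of any degree $d\ge2$,
\[
\lambda(X)=\ln\frac{2d^2}{d^2+1}>\ln\frac32 .
\]
\end{theorem}

\begin{remark}
If $X$ is a logistic orbit, then $1-2X$ is an orbit of the Chebyshev map $2x^2-1$. Turning the logistic series upside down therefore moves its exponent from $0.2676\ldots$ to $\ln(8/5)=0.4700\ldots$, across the threshold $\ln(3/2)=0.4054\ldots$. Changing the threshold cannot repair the rule. Indeed, by Corollary~\ref{cor:gauss}(ii), each Chebyshev map has the same exponent as some Ornstein--Uhlenbeck process.
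\end{remark}

\begin{remark}\label{rem:fgn}
Fractional Gaussian noise with Hurst index $H$ is regular. Its correlations at nonzero lags have the sign of $H-\frac12$. Hence $\lambda=\ln(3/2)$ for all $H\le\frac12$, while $\lambda>\ln(3/2)$ for all $H>\frac12$.
\end{remark}

\begin{remark}
The HVG is unchanged by strictly increasing transformations of the values, so both theorems extend to such transformations of $X$. Our results concern tail probabilities. For point probabilities they give $\limsup_k k^{-1}\ln\P(D=k)=-\lambda(X)$.
\end{remark}

\subsection{Earlier work, methods, and open questions}
Beyond the independent case, exact degree distributions are known for some hierarchical deterministic sequences, such as the Feigenbaum attractor \cite{LLBR12}. The closest analytical work is that of Lacasa \cite{La14}. For Markov processes and interval maps he expands each fixed degree probability in a series of integrals, and he approximates the whole distribution under a maximum entropy hypothesis. Lange and Hauhs \cite{LH25} point out that for colored noise it was unknown whether the distribution is of exponential type at all.

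The numerical evidence has been conflicting. Ravetti et al.\ \cite{RCGFR14} fitted slopes above $\ln(3/2)$ for several chaotic maps, and so had already challenged the rule for chaos. Theorem~\ref{thm:chaos} proves that it fails. They also fitted slopes below $\ln(3/2)$ for fractional Gaussian noise with $0.1\le H\le0.3$, while Manshour \cite{Ma15} fitted $\ln\P(D=k)$ by a parabola for fractional processes. By Remark~\ref{rem:fgn}, neither behavior persists for fractional Gaussian noise as $k\to\infty$.

The neighbors of $0$ are record times of the sequence read forwards or backwards. Records of dependent sequences have been studied through strong approximation \cite{HP93} and point process convergence \cite{BPS18,FFM20}. Those results describe typical behavior, whereas $\{D\ge k\}$ is a large deviation event. It involves a time window of length exponential in $k$.

Formula \eqref{eq:main} has a simple interpretation. Suppose that $X\approx\sqrt k\,h$ near the origin, which costs $k\|h\|^2/2$ in the exponent. The nearby values hide everything below $\sqrt k\,M^\pm(h)$. Above these levels, record values arrive at rate about $x\,dx$, as they do for white noise. So $D$ is roughly Poisson with mean $k\Psi(h)/2$, and optimizing over $h$ gives \eqref{eq:main}. To make this rigorous we view the record values as a point process in the level variable and time-change it by its compensator. This adapts the classical Poisson description of i.i.d.\ record values \cite[Section 4.1]{Re87}. The main work is to control the exceptional records on the large deviation scale.

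For the maps, we show that ratios of successive record distances to the maximum are nearly i.i.d. When the maximum is a fixed point, we remove short returns by passing to an annulus, a device borrowed from \cite{FFT12}.

Our proofs give no rate of convergence, so they do not predict slopes fitted over small degrees.

\begin{question}[Lower Order Terms]
What is the order of $\ln\P(D=k)+\lambda k$ for the Ornstein--Uhlenbeck process?
\end{question}

\begin{question}[Other Maps]
For a general expanding interval map, can $\lambda$ be expressed through the periodic orbits and the orbit of the maximum?
\end{question}

\section{Gaussian Sequences}

In this section $X$ is a regular Gaussian sequence. By Wold's decomposition \cite[Sections 5.7--5.8]{BD91},
\[
X_n=\sum_{i\ge0}a_i\xi_{n-i}=\mu_n+\sigma\xi_n ,\qquad \sigma:=a_0\in(0,1].
\]
Here the $\xi_n$ are i.i.d.\ standard Gaussians, $(\xi_i)_{i\le n}$ and $(X_i)_{i\le n}$ generate the same completed $\sigma$-field $\F_n$, and $\mu_n$ is $\F_{n-1}$-measurable. The reversed sequence $(X_{-n})$ has the same law as $X$.

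Put $X_n^*:=\max_{1\le i\le n}X_i$ and $X_0^*:=-\infty$. A time $n\ge1$ is a \emph{record time} if $X_n>X^*_{n-1}$, and $X_n$ is then a \emph{record value}. Let $D^+$ and $D^-$ count the positive and the negative neighbors of $0$. Almost surely,
\[
D^+=1+\#\{\text{record values smaller than }X_0\},
\]
and $D^-$ is given by the same formula for the reversed sequence. We write
\[
\Lambda(x):=x_+^2/2,\qquad \iota(z):=z\ln z-z+1 .
\]

Taking $G=X_0$ shows that $r=(r_n)$ is a unit vector of $\mathbb H$. Also $r_*<1$, because $|r_n|<1$ for $n\ne0$ and $r_n\to0$. Since $h_0\le\|h\|$ for every $h\in\mathbb H$, we get
\begin{equation}\label{eq:beta-range}
0<2(1-r_*^2)=\Psi(r)\le\beta\le2 .
\end{equation}

Define $\Psi_J$ like $\Psi$, but with the suprema restricted to $1\le n\le J$. Let $\beta_J$ be its maximum on the unit ball of $\mathbb H$. This ball is weakly compact, each $\Psi_J$ is weakly continuous, and $\Psi_J\downarrow\Psi$. The subsets $\{\Psi_J\ge\inf_I\beta_I\}$ of the ball are thus compact, nonempty and nested, so they have a common point. Hence
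\begin{equation}\label{eq:compact}
\beta_J\downarrow\beta,\quad\text{and the supremum in \eqref{eq:main} is attained.}
\end{equation}
The covariance matrix $\Sigma_J$ of $(X_n)_{|n|\le J}$ is invertible because $\sigma>0$. Projecting $G$ onto the span of these variables gives
\begin{equation}\label{eq:proj}
x^{\top}\Sigma_J^{-1}x=\min\{\|h\|^2: h_n=x_n\text{ for }|n|\le J\}.
\end{equation}

Theorem~\ref{thm:gauss} splits into the next two estimates.

\begin{proposition}\label{prop:upper}
We have $\limsup_{k\to\infty}k^{-1}\ln\P(D\ge k)\le-\ln(1+1/\beta)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
We have $\liminf_{k\to\infty}k^{-1}\ln\P(D\ge k)\ge-\ln(1+1/\beta)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gauss} and Corollary \ref{cor:gauss}]
The two propositions and \eqref{eq:beta-range} give the theorem and the inequalities in (i). If $r_*=0$, then $\beta=2$. Conversely, if $\beta=2$, then a maximizer has $h_0=\|h\|=1$ and $M^\pm(h)=0$. Equality in the Cauchy--Schwarz inequality forces $h=r$, so $r_*=0$. Part (ii) is computed in Appendix~\ref{app}.
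\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
We need two lemmas, which also serve for the lower bound. Let $\varphi$ and $\bar\Phi$ be the standard Gaussian density and tail. The hazard rate $q:=\varphi/\bar\Phi$ satisfies the standard bounds
\begin{equation}\label{eq:mills}
t_+\le q(t)\le t_++1\qquad(t\in\mathbb R).
\end{equation}
Put $W_n:=\xi_n-\sigma X_n$. This variable is independent of $X_n$.

Let $J\ge0$, and let $u\ge X_J^*$ be a finite $\F_J$-measurable level. The records above $u$ are
\[
R_0:=u,\qquad T_j:=\min\{n\ge1:X_n>R_{j-1}\},\qquad R_j:=X_{T_j}\quad(j\ge1).
\]
All $T_j$ are finite by ergodicity. Let $\G(u)$ be the $\sigma$-field of those events that, for every $n$, coincide on $\{T_1=n\}$ with an event of $\F_{n-1}$. It contains $\F_J$, since $T_1>J$.

\begin{lemma}\label{lem:clock}
The variables
\[
\ee_j:=\int_{R_{j-1}}^{R_j}\frac1\sigma\,q\Big(\frac{x-\mu_{T_j}}{\sigma}\Big)\,dx,\qquad j\ge1,
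\]
are i.i.d.\ standard exponential and independent of $\G(u)$. If $t\ge1$ and $n=T_j$ satisfies $|W_n|\le t$ and $X_n-X^*_{n-1}\le t$, then
\begin{equation}\label{eq:clock}
\big|\ee_j-\big(\Lambda(R_j)-\Lambda(R_{j-1})\big)\big|\le3\sigma^{-2}t\,(R_j-R_{j-1}).
\end{equation}
\end{lemma}

Given $A>0$, $\varepsilon\in(0,1)$ and $k\geq 1$, call a record time $n$ \emph{irregular} if
\[
X^*_{n-1}\le A\sqrt k\qquad\text{and}\qquad \max\big(|W_n|,\,X_n-X^*_{n-1}\big)>2\varepsilon\sqrt k .
\]
We always apply \eqref{eq:clock} with $t=2\varepsilon\sqrt k$. Its right-hand side is then $\eta\sqrt k\,(R_j-R_{j-1})$, where $\eta:=6\varepsilon/\sigma^2$.

\begin{lemma}\label{lem:irregular}
Fix $A,K>0$ and $\varepsilon\in(0,1)$. There is an integer $m\ge1$ with the following property. For all large $k$ there are events $\Omega$ and $(B_n)_{n>m}$ such that:
\begin{enumerate}[\rm(a)]
\item $\P(\Omega^c)\le e^{-Kk}$;
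\item $B_n$ depends only on $\xi_{n-m+1},\dots,\xi_n$, and $\sum_{n>m}\P(B_n)\le e^{-\varepsilon^2k/4}$;
\item on $\Omega$, the event $B_n$ occurs for every irregular time $n>m$.
\end{enumerate}
\end{lemma}

It is essential that the exponent in (b) does not depend on $K$.

\begin{proof}[Proof of Proposition \ref{prop:upper} assuming Lemmas \ref{lem:clock} and \ref{lem:irregular}]
Fix $1<z<1+1/\beta$. Put $K=\ln z$ and fix $A>\sqrt{2K}$. Let $\varepsilon\in(0,1)$, and take $m$ from Lemma~\ref{lem:irregular}. By \eqref{eq:compact} we can choose $J\ge m$ with $(z-1)\beta_J<1$. Finally choose an integer $\ell\ge4K/\varepsilon^2$.

If at least $m\ell$ of the events $B_n$ occur, then $\ell$ of them occur with indices at least $m$ apart. Such events are independent, so this has probability at most $(\sum_n\P(B_n))^\ell\le e^{-Kk}$. Thus the event
\[
\Omega_+:=\Omega\cap\{\text{fewer than }m\ell\text{ of the }B_n\text{ occur}\}\cap\Big\{\max_{0\le n\le J}|X_n|\le A\sqrt k\Big\}
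\]
satisfies $\P(\Omega_+^c)=O(z^{-k})$.

Apply Lemma~\ref{lem:clock} with $u=X_J^*$, and put $\Lambda_+:=(\Lambda(X_0)-\Lambda(X_J^*))_+$. Let $0\le j\le k$ and $j':=j-J-1$, and suppose first that $j'>m\ell$. On $\Omega_+\cap\{D^+\ge j\}$ we have
\[
-A\sqrt k\le R_0<R_{j'}<X_0\le A\sqrt k ,
\]
and at most $m\ell$ of the times $T_1,\dots,T_{j'}$ are irregular. By \eqref{eq:clock}, we can discard $m\ell$ of the variables $\ee_1,\dots,\ee_{j'}$ so that the others sum to at most $\Lambda_++2A\eta k$. There are at most $k^{m\ell}$ choices of the discarded indices. Also,
\[
\P(\ee_1+\dots+\ee_n\le t)=\P(\Poi(t)\ge n)\le z^{-n}e^{(z-1)t}.
\]
Since the $\ee_i$ are independent of $\F_J$, it follows that
\begin{equation}\label{eq:one-side}
\P(\Omega_+,\,D^+\ge j\mid\F_J)\le b_+(j):=k^{m\ell}z^{-j+J+1+m\ell}\,e^{(z-1)(\Lambda_++2A\eta k)} .
\end{equation}
This also holds for $j'\le m\ell$, because then $b_+(j)\ge1$.

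Define $\Omega_-$, $\Lambda_-$ and $b_-$ in the same way from the reversed sequence. The analogue of \eqref{eq:one-side} holds conditionally on $(X_n)_{n\ge-J}$. Now $D^-$ is $\F_J$-measurable, and $b_+(j)$ is a function of $X_0,\dots,X_J$. Applying the two bounds in turn gives
\begin{align*}
\P(D\ge k)&\le\P(\Omega_+^c)+\sum_{j=0}^k\E\big[\min(b_+(j),1)\,\mathbf 1_{\{D^-\ge k-j\}}\big]\\
&\le(k+2)\P(\Omega_+^c)+\sum_{j=0}^k\E\big[b_+(j)\,b_-(k-j)\big].
\end{align*}
We have $\Lambda_++\Lambda_-=\Psi_J(X)/2$. By \eqref{eq:proj} and homogeneity, $\Psi_J(X)$ is at most $\beta_J$ times a chi-square variable with $2J+1$ degrees of freedom. As $(z-1)\beta_J<1$, the expectation $\E[e^{(z-1)(\Lambda_++\Lambda_-)}]$ is finite, and it does not depend on $k$. Therefore
\[
\limsup_{k\to\infty}k^{-1}\ln\P(D\ge k)\le-\ln z+4(z-1)A\eta .
\]
Let $\varepsilon\downarrow0$, and then let $z\uparrow1+1/\beta$.
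\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clock}]
Put $T_0:=J$. Let $\cE$ be an event determined by $\G(u)$ and $\ee_1,\dots,\ee_{j-1}$. For $n>J$ we can write
\[
\cE\cap\{T_j=n\}=\cE_n\cap\{\xi_n>y\},\qquad y:=(R_{j-1}-\mu_n)/\sigma,
\]
where $\cE_n\in\F_{n-1}$ and $\cE_n\subset\{T_{j-1}<n\le T_j\}$. On $\cE_n$ the variable $y$ is $\F_{n-1}$-measurable. On $\{T_j=n\}$ we have $\ee_j=-\ln(\bar\Phi(\xi_n)/\bar\Phi(y))$. Since $\bar\Phi(\xi_n)$ is uniform on $(0,1)$ and independent of $\F_{n-1}$,
\[
\P(\cE,\,T_j=n,\,\ee_j>v)=e^{-v}\,\P(\cE,\,T_j=n)\qquad(v\ge0).
\]
Summing over $n$ proves the first assertion.

For the second, let $x\in[R_{j-1},R_j]$. Then $0\le X_n-x\le t$, because $R_{j-1}\ge X^*_{n-1}$. Moreover,
\[
\frac{x-\mu_n}{\sigma}=\xi_n-\frac{X_n-x}{\sigma}=\sigma x+W_n-\Big(\frac1\sigma-\sigma\Big)(X_n-x),
\]
and this differs from $\sigma x$ by at most $2t/\sigma$. By \eqref{eq:mills}, the integrand defining $\ee_j$ differs from $x_+$ by at most $3t/\sigma^2$. Integrating gives \eqref{eq:clock}.
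\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:irregular}]
Set
\[
\delta:=\frac{\varepsilon^2}{20(A+2)},\qquad N:=\big\lceil e^{(A+1)^2k/2}\big\rceil,\qquad u_n:=\sqrt{2\ln n}.
\]
For large $k$ we have $u_{N+1}\le(A+2)\sqrt k$.

\underline{\textit{Step 1.}} We approximate $X$ by a finitely dependent sequence. For $m_0\ge1$ let $c:=(\sum_{i<m_0}a_i^2)^{-1/2}$ and
\[
\tilde X_n:=c\sum_{i<m_0}a_i\xi_{n-i},\qquad \tilde W_n:=\xi_n-c\sigma\tilde X_n .
\]
Then $\tilde X_n$ is standard Gaussian, while $\tilde W_n$ is independent of $\tilde X_n$ and has variance at most $1$. The variances of $X_n-\tilde X_n$ and $W_n-\tilde W_n$ tend to $0$ as $m_0\to\infty$. By a union bound we can therefore fix $m_0$, independent of $k$, so that
\[
\Omega_1:=\big\{|X_n-\tilde X_n|\le\delta\sqrt k\text{ and }|W_n-\tilde W_n|\le\delta\sqrt k\text{ for }1\le n\le N\big\}
\]
satisfies $\P(\Omega_1^c)\le e^{-2Kk}$ for large $k$.

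\underline{\textit{Step 2.}} We bound the running maximum from below. For $m\ge m_0$ let
\[
\Omega_2:=\Big\{\max_{1\le i<n}\tilde X_i\ge u_n-\delta\sqrt k\ \text{ for }m<n\le N+1\Big\}.
\]
The maximum involves at least $(n-1)/m_0$ independent standard Gaussians.

If $u_n\le\delta\sqrt k/2$, the $n$-th condition fails with probability at most $\exp(-\delta^2k(n-1)/(8m_0))$. We fix $m$ so large that the sum of these bounds over $n>m$ is at most $e^{-2Kk}$ for large $k$.

Otherwise $t:=u_n-\delta\sqrt k/2$ is positive, and $t^2\le u_n^2-\delta^2k/4$. By \eqref{eq:mills},
\[
n\bar\Phi(t)\ge\frac{n\varphi(t)}{1+t}\ge\frac{e^{\delta^2k/8}}{\sqrt{2\pi}\,(1+(A+2)\sqrt k)} .
\]
So for large $k$ the $n$-th condition fails with probability at most $\exp(-e^{\delta^2k/9})$. There are at most $N$ such conditions. Hence $\Omega:=\Omega_1\cap\Omega_2$ satisfies (a).

\underline{\textit{Step 3.}} On $\Omega$ we have $X^*_{n-1}\ge u_n-2\delta\sqrt k$ for $m<n\le N+1$. In particular $X_N^*>A\sqrt k$, so no time $n>N$ is irregular. Put $B_n:=\emptyset$ for $n>N$.

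Suppose that $\Omega$ holds and that $n\in(m,N]$ is irregular. As $n$ is a record time, $\tilde X_n\ge u_n-3\delta\sqrt k$. As $3\delta\le\varepsilon$, we also have $|\tilde W_n|>\varepsilon\sqrt k$ or $\tilde X_n>u_n+\varepsilon\sqrt k$. Thus (c) holds with
\[
B_n:=\big\{\tilde X_n\ge u_n-3\delta\sqrt k,\ |\tilde W_n|>\varepsilon\sqrt k\big\}\cup\big\{\tilde X_n>u_n+\varepsilon\sqrt k\big\}.
\]
We have $\bar\Phi(u_n-3\delta\sqrt k)\le n^{-1}e^{3\delta\sqrt k\,u_n}\le n^{-1}e^{3\varepsilon^2k/20}$. The independence of $\tilde X_n$ and $\tilde W_n$ then gives $\P(B_n)\le3n^{-1}e^{-7\varepsilon^2k/20}$. Since $\sum_{n\le N}n^{-1}=O(k)$, this proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
We first impose the optimal profile near the origin. Then we produce an excess of records on one side at a time. The next lemma gives the cost of this excess, even after conditioning on an exponentially unlikely past.

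\begin{lemma}\label{lem:excess}
Fix $0<a<b$, $z>1$ and $K,\gamma>0$, and put $L:=(b^2-a^2)/2$. There is $J$ such that the following holds for all large $k$. If $\cE\in\F_0$ and $p:=\P(\cE,\,X_J^*\le a\sqrt k)\ge e^{-Kk}$, then
\[
\P\big(\cE,\ \text{at least }zLk\text{ record values lie in }(a\sqrt k,b\sqrt k]\,\big)\ge p\,e^{-(\iota(z)+\gamma)Lk}.
\]
\end{lemma}

Since $p$ is nonincreasing in $J$, the statement remains true for any larger $J$.

\begin{proof}[Proof of Proposition \ref{prop:lower} assuming Lemma \ref{lem:excess}]
Let $z=1+1/\beta$ and $\gamma>0$. Rescale a maximizer in \eqref{eq:main} to get $h$ with
\[
\Psi(h)=\beta\|h\|^2=2(1+\gamma)/z .
\]
Choose $b\in(0,h_0)$ and $a_\pm>M^\pm(h)$ so close to $h_0$ and $M^\pm(h)$ that $L_\pm:=(b^2-a_\pm^2)_+/2$ satisfy
\[
1\le z(L_++L_-)\le1+\gamma .
\]
Fix $K>\|h\|^2/2+(\iota(z)+\gamma)L_-$. Take $J\geq 1$ large enough for Lemma~\ref{lem:excess} on each side with $L_\pm>0$.

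For large $k$, the event
\[
\Big\{X_0>b\sqrt k,\ \max_{1\le n\le J}X_n\le a_+\sqrt k,\ \max_{1\le n\le J}X_{-n}\le a_-\sqrt k\Big\}
\]
occurs whenever $(X_n)_{|n|\le J}$ is within distance $1$ of $\sqrt k\,(h_n)_{|n|\le J}$. By \eqref{eq:proj}, its probability is at least $\exp(-k\|h\|^2/2-O(\sqrt k))$.

Apply Lemma~\ref{lem:excess} to the reversed sequence, with $a=a_-$ and $\cE=\{X_0>b\sqrt k,\ X^*_J\le a_+\sqrt k\}$. This gives
\[
\P\big(X_0>b\sqrt k,\ X_J^*\le a_+\sqrt k,\ D^-\ge zL_-k\big)\ge e^{-k\|h\|^2/2-(\iota(z)+\gamma)L_-k-O(\sqrt k)} .
\]
Next apply it to $X$, with $a=a_+$ and $\cE=\{X_0>b\sqrt k,\ D^-\ge zL_-k\}$. If $L_-=0$ or $L_+=0$, the corresponding step is omitted. As $z(L_++L_-)\ge1$, we obtain
\[
\liminf_{k\to\infty}\frac1k\ln\P(D\ge k)\ge-\frac{1+\gamma}{z}\Big(\frac1\beta+\iota(z)+\gamma\Big).
\]
Since $1/\beta+\iota(z)=z\ln z$, the right-hand side tends to $-\ln z$ as $\gamma\downarrow0$.
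\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:excess}]
We cut the range of levels into thin layers. In each layer, an excess of records is much more likely than an irregular record.

\underline{\textit{Step 1.}} We fix the constants. Choose $\varepsilon$ so small that $\theta:=1-\eta/a$ is positive and
\[
z\ln(z/\theta)-z+\theta<\iota(z)+\gamma .
\]
Choose an integer $N$ so large that $w:=L/N$ satisfies $2(\iota(z)+\gamma)w\le\varepsilon^2/4$. Put
\[
s:=\lceil zwk\rceil,\qquad\alpha:=e^{-(\iota(z)+\gamma)wk}.
\]
By Stirling's formula, $\P(\Poi(\theta wk)\ge s)\ge3\alpha$ for large $k$. Apply Lemma~\ref{lem:irregular} with $A=b$, and with $K+(\iota(z)+\gamma)L$ in place of $K$. It provides $m$, $\Omega$ and $B_n$ with
\begin{equation}\label{eq:errors}
\P(\Omega^c)\le e^{-Kk}\alpha^N,\qquad\sum_{n>m}\P(B_n)\le\alpha^2 .
\end{equation}
Finally, choose an integer $I\ge K/((\iota(z)+\gamma)w)$ and set $J:=Im$. We take $k$ large enough that $s\ge m$.

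\underline{\textit{Step 2.}} For $0\le i\le N$, define $x_i>0$ by $\Lambda(x_i)=(a^2/2+iw)k$. Thus $x_0=a\sqrt k$ and $x_N=b\sqrt k$. Let $\tau_i:=\min\{n\ge1:X_n>x_i\}$.

The probabilities $\P(\cE,\,\tau_0>lm)$, $0\le l\le I$, all lie in $[e^{-Kk},1]$. So one of their successive ratios is at least $e^{-Kk/I}\ge\alpha$. Hence there is a deterministic $J_0\in[0,J-m]$ such that
\[
\cE_{-1}:=\cE\cap\{\tau_0>J_0\},\qquad\cE_0:=\cE\cap\{\tau_0>J_0+m\}
\]
satisfy $\P(\cE_0)\ge\alpha\P(\cE_{-1})$ and $\P(\cE_0)\ge p$. For $1\le i\le N$ let
\[
\cE_i:=\cE_{i-1}\cap\{\text{at least }s\text{ record values lie in }(x_{i-1},x_i]\},
\]
and write $p_i:=\P(\cE_i)$ for $i\ge-1$. Records with values at most $x_i$ occur before $\tau_i$. It follows that $\cE_i\in\G(x_i)$ for $i\ge0$, where $\G(x_i)$ is defined with $J=0$.

\underline{\textit{Step 3.}} Fix $1\le i\le N$, and apply Lemma~\ref{lem:clock} with the constant level $u=x_{i-1}$. The event $\{\ee_1+\dots+\ee_s\le\theta wk\}$ is independent of $\cE_{i-1}$ and has probability at least $3\alpha$.

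Suppose that this event occurs and that no time $n\ge\tau_{i-1}$ is irregular. All $R_j$ are at least $a\sqrt k$. So \eqref{eq:clock} gives
\[
\ee_j\ge\theta\big(\Lambda(R_j)-\Lambda(R_{j-1})\big)\qquad\text{whenever }R_{j-1}\le b\sqrt k .
\]
By induction on $j\le s$ we get $\Lambda(R_j)-\Lambda(x_{i-1})\le wk$, that is, $R_j\le x_i$. Thus the $i$-th layer contains at least $s$ record values. Since $\tau_{i-1}>m$ on $\cE_{i-1}$, we conclude that
\begin{equation}\label{eq:rec}
p_i\ge3\alpha p_{i-1}-\sum_{n>m}\P(\cE_{i-1},\,\tau_{i-1}\le n,\,B_n)-\P(\Omega^c).
\end{equation}

We claim that the $n$-th term of the sum is at most $p_{i-2}\P(B_n)$. For $i=1$ the term vanishes unless $n>J_0+m$, and then $B_n$ is independent of $\cE_{-1}\in\F_{J_0}$. For $i\ge2$ we have $\tau_{i-1}\ge\tau_{i-2}+s\ge\tau_{i-2}+m$ on $\cE_{i-1}$. Hence
\[
\cE_{i-1}\cap\{\tau_{i-1}\le n\}\subset\cE_{i-2}\cap\{\tau_{i-2}\le n-m\}.
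\]
The event on the right belongs to $\F_{n-m}$, so it is independent of $B_n$. This proves the claim.

Now \eqref{eq:errors} and \eqref{eq:rec} yield
\[
p_i\ge3\alpha p_{i-1}-\alpha^2p_{i-2}-\alpha^Np .
\]
If $p_{i-1}\ge\alpha p_{i-2}$ and $p_{i-1}\ge\alpha^{i-1}p$, this gives $p_i\ge\alpha p_{i-1}$. Both hypotheses hold for $i=1$ by Step 2. By induction $p_N\ge\alpha^Np$. Since $Ns\ge zLk$, the lemma follows.
\end{proof}

\section{Chaotic Maps}

Fix $d\ge2$ and let $\TT(u):=\operatorname{dist}(du,2\mathbb Z)$ on $[0,1]$. This map has $d$ linear branches, each onto $[0,1]$. Let $(U_n)_{n\in\mathbb Z}$ be its stationary orbit with uniform marginal. The digits $\omega_n:=\lfloor dU_n\rfloor$ are i.i.d.\ and uniform on $\{0,\dots,d-1\}$, and $U_n$ is determined by $(\omega_i)_{i\ge n}$.

An \emph{interval of order $m$} is an interval $(id^{-m},(i+1)d^{-m})\subset(0,1)$ with $i$ an integer. The word $\omega_n\cdots\omega_{n+m-1}$ corresponds bijectively to the interval of order $m$ containing $U_n$. We ignore the null event that the orbit meets an endpoint. The sequences of Theorem~\ref{thm:chaos} are realized as follows:
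\begin{itemize}
\item In the Chebyshev case, $X_n=\cos(\pi U_n)$, and we put $Y_n:=U_n$.
\item In the logistic case, $d=2$ and $X_n=\sin^2(\pi U_n/2)$, and we put $Y_n:=1-U_n$.
\end{itemize}
In both cases $X_n$ is a decreasing function of $Y_n$. In this section a record means a strict lower record. So $D^\pm-1$ counts the records of $(Y_{\pm n})_{n\ge1}$ with values above $Y_0$.

Let $N^\pm(p,p')$ be the number of records of $(Y_{\pm n})_{n\ge1}$ with values in $(p,p')$. Let $S_+$ be uniform on $(0,1)$. Put $S_-:=S_+$ in the logistic case, and $S_-:=\max(S_+,1/d)$ in the Chebyshev case. For $\varepsilon\in(0,1/3)$, let $S^\varepsilon_{\pm,1},S^\varepsilon_{\pm,2},\dots$ be i.i.d.\ nonnegative variables with
\[
\P(S^\varepsilon_{\pm,i}>v)=\big(\P(S_\pm>v+\varepsilon)-2\varepsilon\big)_+\qquad(v\ge0),
\]
and put $\Pi^\varepsilon_{\pm,j}:=\prod_{i\le j}S^\varepsilon_{\pm,i}$. We deduce Theorem~\ref{thm:chaos} from the following estimates.

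\begin{proposition}\label{prop:records}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Fix a sign, $\theta\in(0,1]$ and $1<z<\min(2,1/\E[S_\pm^\theta])$. There is $C$ such that, for all powers $p<p'\le1$ of $1/d$,
\[
\E\big[z^{N^\pm(p,p')}\big]\le C(p'/p)^\theta .
\]
For the sign $-$, the same bound holds conditionally on $U_0$.
\item For every $\varepsilon\in(0,1/3)$ there is $c\in(0,1/2)$ such that, for all $j\ge1$ and $p\in(0,1)$,
\begin{align*}
\P\big(Y_1<1/3,\ N^+(p,1)\ge j\big)&\ge c\,\P(c\,\Pi^\varepsilon_{+,j}>p),\\
\P\big(N^-(p,1)\ge j\mid U_0\big)&\ge c\,\P(c\,\Pi^\varepsilon_{-,j}>p)\qquad\text{on }\{Y_0<1/2\}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
For $\ell\ge1$ let $I_\ell:=\{d^{-\ell}<Y_0<d^{1-\ell}\}$. This event depends only on $\omega_0,\dots,\omega_{\ell-1}$. Given $I_\ell$, the sequence $(Y_n)_{n\ge\ell}$ therefore has the law of $(Y_n)_{n\ge1}$. We denote its record counts by $N^+_\ell(p,p')$. Note also that $D^+$ is a function of $U_0$, and that $D^-\le1+N^-(d^{-\ell},1)$ on $I_\ell$.

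\underline{\textit{Chebyshev maps.}} Here $\E[S_-]=(d^2+1)/(2d^2)>1/2$. Let $1<z<1/\E[S_-]$, and choose $\theta\in(0,1)$ with $z\E[S_-^\theta]<1$. On $I_\ell$ we have $Y_n=d^nY_0$ for $0\le n<\ell$. Hence
\[
D^+\le2+N^+_\ell\big(d^{-\ell},\min(1,d^{2-\ell})\big).
\]
Apply (i) backwards with exponent $\theta$, conditionally on $U_0$, and then forwards with exponent $1$. This gives
\[
\E[z^D]\le C'\sum_{\ell\ge1}d^{-\ell}d^{\theta\ell}<\infty ,
\]
so $\P(D\ge k)=O(z^{-k})$. In the other direction, (ii) with $p=Y_0$ gives
\[
\P(D\ge k)\ge c\int_0^{1/2}\P(c\,\Pi^\varepsilon_{-,k}>p)\,dp=c^2\,\E[S^\varepsilon_{-,1}]^k\ge c^2\big(\E[S_-]-3\varepsilon\big)^k
\]
for small $\varepsilon$. Letting $z\uparrow1/\E[S_-]$ and $\varepsilon\downarrow0$, we get $\lambda=-\ln\E[S_-]$.

\underline{\textit{The logistic map.}} Here $1/\E[S_\pm^\theta]=1+\theta$. Let $1<z<z_*$, and choose $\theta\in(z-1,1)$ with $2\theta+\log_2z<1$. On $I_\ell$ we have $D^+\le\ell+N^+_\ell(2^{-\ell},1)$. So (i) gives
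\[
\E[z^D]\le C'\sum_{\ell\ge1}2^{-\ell}z^\ell2^{2\theta\ell}<\infty ,
\]
and $\P(D\ge k)=O(z^{-k})$.

For the lower bound, let $\ell\ge3$. On $I_\ell$ we have $U_n=2^nY_0$ for $1\le n<\ell$. Thus
\[
Y_1>\dots>Y_{\ell-2}>1/2>Y_0\qquad\text{and}\qquad Y_{\ell-1}=(1-Y_\ell)/2 .
\]
If moreover $Y_\ell<1/3$, then $\ell$ is a record time, and $D^+\ge\ell-2+N^+_\ell(2^{1-\ell},1)$. By (ii),
\begin{equation}\label{eq:logistic}
\P(D\ge2j+\ell-2)\ge2^{-\ell}c^2\,\P\big(c\,\Pi^\varepsilon_{+,j}>2^{1-\ell}\big)^2 .
\end{equation}
Each factor of $\Pi^\varepsilon_{+,j}$ is $0$ with probability $3\varepsilon$, and is otherwise uniform on $(0,1-3\varepsilon)$. The probability on the right of \eqref{eq:logistic} therefore equals
\[
(1-3\varepsilon)^j\,\P(\Poi(t)\ge j),\qquad t:=\ln(c2^{\ell-1})+j\ln(1-3\varepsilon),
\]
provided that $t>0$. Take $L=\ell\ln2$ and $j=\lceil z_*L\rceil$, with $\varepsilon$ small. By Stirling's formula, the right-hand side of \eqref{eq:logistic} is at least
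\[
\exp\big(-(1+2\iota(z_*)+O(\varepsilon))L-o(L)\big).
\]
The equation defining $z_*$ gives $1+2\iota(z_*)=(2z_*+1/\ln2)\ln z_*$. On the other hand, $2j+\ell-2=(2z_*+1/\ln2)L+O(1)$. Since $\P(D\ge k)$ is monotone in $k$, letting $\ell\to\infty$ and then $\varepsilon\downarrow0$ gives $\liminf_k k^{-1}\ln\P(D\ge k)\ge-\ln z_*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:records}}
An exact record value determines the entire forward orbit. We therefore reveal record values only up to a fixed relative precision.

Fix a direction, and write $Y'_n:=Y_{\pm n}$ and $S:=S_\pm$. Given an integer $s\ge1$, the \emph{cells of depth $\ell\ge1$} are the intervals of order $\ell+s$ inside $(d^{-\ell},d^{1-\ell})$. Put $t_1:=1$. Recursively, let $V_j$ be the right endpoint of the cell containing $Y'_{t_j}$, let $m_j$ be the order of this cell, and put
\[
t_{j+1}:=\min\{n>t_j:Y'_n<V_j\}.
\]
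The sequence $(V_j)$ is nonincreasing and tends to $0$. Every record time is one of the $t_j$. Conversely, $t_j$ is a record time whenever $V_j<V_{j-1}$.

In the backward direction, let $\cH_j$ be the $\sigma$-field obtained by revealing the digits from right to left, down to index $-t_j$. It contains $U_0$. In the forward direction, reveal the digits from left to right, up to index $t_j+m_j-1$. This is a stopping time, because all cells visited up to time $t_j$ have order at most $m_j$. In both cases $(\cH_j)$ is a filtration to which $(t_j,V_j)$ is adapted. Given $\cH_j$, the unrevealed digits $f_1,f_2,\dots$, listed in order of appearance, are i.i.d.\ and uniform.

\begin{lemma}\label{lem:step}
For every $\varepsilon>0$ one can choose $s$ and $v_0\in(0,1)$ so that the following hold for all $j$.
\begin{enumerate}[\rm(a)]
\item $\P(V_{j+1}=V_j\mid\cH_j)\le1/2+\varepsilon$.
\item On $\{V_j\le v_0\}$, the conditional law of $V_{j+1}/V_j$ given $\cH_j$ can be coupled with $S$ so that $|V_{j+1}/V_j-S|\le\varepsilon$ with probability at least $1-\varepsilon$.
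\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:records} assuming Lemma \ref{lem:step}]
(i) Choose $z_1>z$, $\varepsilon>0$ and $\Gamma>1$ with
\[
z_1\big(1/2+\varepsilon+1/\Gamma\big)\le1,\qquad z_1\big(\E[S^\theta]+\varepsilon^\theta+\varepsilon\big)\le1 .
\]
Take $s$ and $v_0$ from Lemma~\ref{lem:step}. Let $g(v)$ be the number of cells with right endpoint in $(v_0,v]$, so that $g(v)\le g(1)<\infty$. We claim that
\[
z_1^j\,V_j^\theta\,\Gamma^{g(V_j)}
\]
is a supermartingale. On $\{V_j>v_0\}$ this follows from (a), since $g$ drops by at least one when $V_{j+1}<V_j$. On $\{V_j\le v_0\}$ it follows from (b).

Let $i$ be the first index with $V_i\le p'$. If $N^\pm(p,p')>j$, then $V_{i+j}>p$. By Markov's inequality,
\[
\P\big(N^\pm(p,p')>j\mid\cH_1\big)\le\Gamma^{g(1)}z_1^{-j}(p'/p)^\theta .
\]
Multiplying by $z^j$ and summing over $j\ge0$ proves (i).

(ii) Take $s$ and $v_0$ from Lemma~\ref{lem:step}, and choose $\ell_0\ge2$ with $d^{-\ell_0}\le v_0$. We first force a record with value in $(d^{-\ell_0-2},d^{-\ell_0})$:
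\begin{itemize}
\item Forwards, require $Y_1$ to lie in this interval. Then $Y_1<1/3$.
\item Backwards in the Chebyshev case, require $\omega_{-1}=1$ and $\omega_{-2}=\dots=\omega_{-\ell_0-1}=0$. Then $Y'_1>1/d$, and $Y'_{\ell_0+1}=d^{-\ell_0}Y'_1$ is such a record.
\item Backwards in the logistic case, require $\omega_{-1}=\dots=\omega_{-\ell_0}=0$ and $\omega_{-\ell_0-1}=1$. Then $Y'_{\ell_0+1}=2^{-\ell_0-1}U_0$ is such a record when $U_0>1/2$.
\end{itemize}
Each requirement has a fixed positive probability, also conditionally on $U_0$ in the backward cases. The forced record occurs at some time $t_i$, and $d^{-\ell_0-2}<V_i\le v_0$.

By (b), for $l\ge i$ and $v\ge0$,
\[
\P\big(v<V_{l+1}/V_l<1\mid\cH_l\big)\ge\P(S>v+\varepsilon)-\P(S\ge1-\varepsilon)-\varepsilon=\P(S>v+\varepsilon)-2\varepsilon .
\]
So the variables $(V_{l+1}/V_l)\mathbf 1_{\{V_{l+1}<V_l\}}$, $l\ge i$, stochastically dominate an i.i.d.\ sequence with the law of $S^\varepsilon_{\pm,1}$. If $V_i>V_{i+1}>\dots>V_{i+j}>dp$, then $t_{i+1},\dots,t_{i+j}$ are record times with values above $p$. This gives (ii) for a sufficiently small $c$.
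\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
We work conditionally on $\cH_j$. Let $\Delta$ be the current cell, $\ell$ its depth, $m=\ell+s$ its order, and $y=V_j\in(d^{-\ell},d^{1-\ell}]$ its right endpoint. Put $Z_n:=Y'_{t_j+n}$ and $\tau:=t_{j+1}-t_j$. Let $[Z_n]_m$ be the interval of order $m$ containing $Z_n$. Its word is obtained from that of $[Z_{n-1}]_m$ by deleting a digit at one end and adding $f_n$ at the other. We fix $s$ with $(s+2)d^{-s}\le\varepsilon$.

\underline{\textit{Step 1.}} We prove (a). The event in question is $\{Z_\tau\in\Delta\}$. Consider first a return to $\Delta$ at a time $1\le n<m$. If the word of $\Delta$ is constant, any such return forces one particular value of $f_1$, which has probability $1/d$. Otherwise $n=1$ is impossible, and the total probability is at most $\sum_{n\ge2}d^{-n}$. Both bounds are at most $1/2$.

For $n\ge m$, the interval $[Z_n]_m$ is uniform and independent of $\{\tau>n-m\}$. Hence
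\[
\P(\tau\ge m,\ Z_\tau\in\Delta)\le d^{-m}\,\E[\tau].
\]
The interval $(0,d^{-\ell})\subset(0,y)$ corresponds to a word of length $\ell$. The mean waiting time for any such word in i.i.d.\ uniform digits is at most $d+d^2+\dots+d^\ell\le2d^\ell$, by \cite{Li80}. The time $\tau$ exceeds this waiting time by at most $s$. Thus $d^{-m}\E[\tau]\le(s+2)d^{-s}\le\varepsilon$, which proves (a).

\underline{\textit{Step 2.}} For (b), keep $s$ fixed and let $\ell\to\infty$. All error terms below are uniform in the conditioning. Put $M:=m+1$ and
\[
Q:=\begin{cases}
(0,y)&\text{in the logistic case},\\
(y/d,y)&\text{in the backward Chebyshev case},\\
\TT^{-1}(0,y)\setminus(0,1/d)&\text{in the forward Chebyshev case}.
\end{cases}
\]
Up to endpoints, $Q$ is a union of intervals of order $M$. It has at most $d$ components, and its length $|Q|$ is at most $y$.

We claim that two visits of $Y$ to $Q$ are at least $\ell-1$ steps apart. Let $Y_n\in Q$ and $1\le i\le\ell-2$. In the three cases we have, respectively,
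\[
Y_{n+i}=1-2^iY_n>1/2,\qquad Y_{n+i}=d^iY_n>y,\qquad Y_{n+i}<d^{i-1}y\le1/d .
\]
This proves the claim. Also $Z_i\notin Q$ for $1\le i\le\ell-2$. In the first two cases this holds because $Z_0\in Q$, and in the third because $Z_i=d^iZ_0<1/d$.

For $i\ge\ell-1$ we have
\begin{equation}\label{eq:mix}
\P(Z_i\in Q)=O(d^{-\ell}),\qquad \P_{\mathrm{st}}(Y_i\in Q\mid Y_0\in Q)=O(d^{-\ell}),
\end{equation}
where $\P_{\mathrm{st}}$ is the unconditioned stationary law. Indeed, $i$ forward steps send the uniform law on an interval of order at most $M$ to the uniform law on an interval of length at least $d^{-s-2}$. Backwards, $Z_i$ is uniform on $d^i$ points, one in each interval of order $i$, and $Q$ meets at most $d^i|Q|+2d$ of these intervals.

Combining these facts, we get
\begin{equation}\label{eq:short}
\P(Z_i\in Q\text{ for some }1\le i\le M)=o(1),\qquad\sum_{i=1}^{M-1}\P_{\mathrm{st}}(Y_0\in Q,\,Y_i\in Q)=o(|Q|).
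\end{equation}

\underline{\textit{Step 3.}} Let $\tau':=\min\{n>M:Z_n\in Q\}$, which has finite mean. The sequence $([Z_n]_M)_{n>M}$ has the stationary law and is independent of $f_1$. Its segments at distance at least $M$ from each other are independent. For an interval $\Delta'\subset Q$ of order $M$, it follows that
\begin{equation}\label{eq:entrance}
\P(Z_{\tau'}\in\Delta')\le\sum_{n>M}\P(\tau'>n-M)\,|\Delta'|\le|\Delta'|\,\E[\tau'] .
\end{equation}
For $n>2M$, the second estimate in \eqref{eq:short} gives
\begin{align*}
\P(\tau'=n)&\ge\P(\tau'>n-M,\ Z_n\in Q)-\sum_{i=1}^{M-1}\P(\tau'>n-2M,\ Z_{n-i}\in Q,\ Z_n\in Q)\\
&\ge|Q|\,\big(\P(\tau'>n-M)-o(1)\P(\tau'>n-2M)\big).
\end{align*}
Summing over $n$ yields $1\ge|Q|\big((1-o(1))\E[\tau']-M-1\big)$. Since $M|Q|\to0$, we get $|Q|\,\E[\tau']\le1+o(1)$. By \eqref{eq:entrance}, the law of $[Z_{\tau'}]_M$ is therefore within $o(1)$ in total variation of the uniform law on the intervals of order $M$ in $Q$. So we can couple $Z_{\tau'}$ with a uniform point $\zeta\in Q$, independent of $f_1$, in such a way that both lie in the same interval of order $M$ with probability $1-o(1)$.

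\underline{\textit{Step 4.}} Discard the failure of this coupling and the first event in \eqref{eq:short}. Then $\tau'$ is the first positive time at which $Z$ visits $Q$. We identify $Z_\tau$ in each case.
\begin{itemize}
\item In the logistic case, $\tau=\tau'$ and $\zeta/y$ is uniform on $(0,1)$.
\item In the forward Chebyshev case, $Z_1=dZ_0>y$, and the orbit can enter $(0,y)$ from outside only through $Q$. Thus $\tau=\tau'+1$. The point $\TT(\zeta)$ lies in $[Z_\tau]_m$, and $\TT(\zeta)/y$ is uniform on $(0,1)$.
\item In the backward Chebyshev case, $f_1=0$ with probability $1/d$. Then $\tau=1$ and $V_{j+1}=y/d$. Otherwise $Z_1>1/d\ge y$. Then $dZ_\tau=Z_{\tau-1}>y$, so $Z_\tau\in Q$ and $\tau=\tau'$. Here $\zeta/y$ is uniform on $(1/d,1)$.
\end{itemize}
Finally, $V_{j+1}$ lies in the closure of $[Z_\tau]_m$, whose length is $d^{-m}\le\varepsilon y$. So in each case $V_{j+1}/y$ is, with probability $1-o(1)$, within $\varepsilon$ of a variable with the law of $S$. Taking $v_0$ small enough proves (b).
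\end{proof}

\appendix
\section{Proof of Corollary \ref{cor:gauss}(ii)}\label{app}

Let $p=1$ if $\rho\ge0$ and $p=2$ if $\rho<0$, so that $r_*=\rho^p$. Let $\kappa>0$ solve
\[
\kappa(2\kappa+1)=\frac1{1-r_*^2}.
\]
The asserted value of $\lambda$ is $\ln(1+\kappa)$, so we must show that $\beta=1/\kappa$.

The equation for $\kappa$ says that the quadratic polynomial
\[
P(t):=\frac12+\frac{(t-r_*)^2}{1-r_*^2}-\kappa(1-t^2)
\]
has discriminant zero. Hence $P\ge0$, with a double root at $t_0=r_*/(1+\kappa(1-r_*^2))\in[0,1)$. It follows that
\begin{equation}\label{eq:quad}
\frac12+\frac{(t-r_*)^2}{1-r_*^2}\ge\kappa\,(1-t_+^2)_+\qquad(t\in\mathbb R).
\end{equation}
Indeed, for $t\in[0,1]$ this is $P(t)\ge0$, for $t>1$ it is trivial, and for $t<0$ it follows from the case $t=0$.

Let $h\in\mathbb H$ with $h_0=1$. Projecting onto the span of $X_{-p},X_0,X_p$ and using the Markov property, we get
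\[
\|h\|^2\ge1+\frac{(h_p-r_*)^2+(h_{-p}-r_*)^2}{1-r_*^2}\ge\kappa\,\Psi(h).
\]
The last step uses \eqref{eq:quad} and $M^\pm(h)\ge(h_{\pm p})_+$. By homogeneity, $\beta\le1/\kappa$.

For equality, take $h_n:=\E[X_n\mid X_{-p}=t_0,\ X_0=1,\ X_p=t_0]$. Then $h_n=t_0\rho^{|n|-p}$ for $|n|\ge p$. When $p=2$ we also have $h_{\pm1}=\rho(1+t_0)/(1+\rho^2)<0$. Thus $M^\pm(h)=t_0$, and both inequalities in the last display are equalities. \qed

\end{document}
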